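\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\mcat}{{\rm mcat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{ $\Box$\par\medskip}

\title{Monotone Lusternik -- Schnirelman Category\\ and Connecting Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We introduce a homotopy invariant $\mcat(X,\xi)$ of a finite polyhedron $X$ and a class $\xi\in H^1(X;\R)$. We prove that every flow with finitely many equilibria and a Lyapunov 1-form in the class $\xi$ has a broken trajectory through $\mcat(X,\xi)$ equilibria. These are distinct unless the flow has a homoclinic cycle. We estimate $\mcat(X,\xi)$ from below by cup-products in which every factor may be twisted. As a result, Farber's Dirichlet unit estimate for the number of equilibria holds, in a stronger form, without his neighbourhood retract condition and with his condition on chain recurrence reduced to the absence of homoclinic cycles. On suitable closed manifolds the new bound is arbitrarily large, while the bounds of Farber, Farber -- Kappeler and Latschev which avoid the retract condition are at most 2.
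\end{abstract}

\section{Introduction}

A gradient flow on a closed manifold $M$ has at least $\cat(M)$ equilibria. If the function is replaced by a closed 1-form in a nonzero class $\xi$, all equilibria can be merged into one \cite{F1,FS3}. Lower bounds reappear only when the recurrence of the flow is restricted.

In \cite{F2} Farber proved that a vector field with a Lyapunov 1-form in the class $\xi$ has at least $\Cat(M,\xi)$ zeros, under two assumptions. The zeros must be isolated in the chain recurrent set, and certain invariant sets of the flow must be Euclidean neighbourhood retracts. He also estimated $\Cat(M,\xi)$ by products of two classes twisted by numbers which are not Dirichlet units and several untwisted classes. The theorems of Farber \cite{F1}, Farber and Kappeler \cite{FK} and Latschev \cite{L} do not need the retract condition, but they involve smaller invariants. The best cup-length bounds for these which we know are due to Farber and Sch\"utz \cite{FS1}; see \cite{Fu} for a recent application. They give nothing when the Novikov -- Betti numbers vanish.

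In this paper we define an invariant $\mcat(X,\xi)$, the monotone category, which is at least the invariant $\cat(X,\xi)$ of \cite{F1,L}. Our main result, Theorem \ref{main}, produces a broken trajectory of weight at least $\mcat(X,\xi)$ for {\it every} continuous flow with a Lyapunov 1-form. In particular a vector field without homoclinic cycles has at least $\mcat(M,\xi)$ zeros, and that many lie on a single broken trajectory.

We then make this bound effective. Suppose that $\xi\ne0$ is integral and that a product of $m$ classes of positive degree, twisted by arbitrary numbers $a_1,\dots,a_m\in\C^\ast$, is nonzero. Then we obtain $m$ zeros if $a_1\cdots a_m$ is not a Dirichlet unit, and $m-1$ zeros if just one $a_j$ is not a Dirichlet unit (Theorem \ref{zeros}). Both numbers are sharp. The underlying Theorem \ref{cup} covers classes $\xi$ of any rank and flat bundles of any dimension. It also extends the main theorem of \cite{FS1}, for $\cat(X,\xi)$ itself, to algebraic monodromies which are not integral.

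Two series of examples place these results among the earlier ones. For every $r$ we construct a closed manifold with $\mcat(M,\xi)>r$ on which the invariants of \cite{F1,FK,L} are at most 2 (Theorem \ref{gap}). So no better computation of those invariants could yield our estimate. On the other hand $\mcat\le\Cat$, and for flows satisfying both assumptions of \cite{F2} the number $\Cat(M,\xi)$ may be larger than ours. This cannot be avoided: the bound $\Cat(M,\xi)$ becomes false if the retract condition is dropped, by an arbitrarily large amount, and also if isolation is weakened to the absence of homoclinic cycles (\S\ref{fails}).

The definition of $\mcat$ is modelled on G.\,W. Whitehead's description of the classical category, see \cite{CLOT}. A different kind of control on deformations was introduced in \cite{FS1}. Our cohomological argument uses non-archimedean absolute values. These are a familiar tool for $\Sigma$-invariants and Novikov homology \cite{BG,PS,LS}, and we borrow the idea from there.

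\section{A review of earlier results}\label{review}

\subsection{Deformations and categories}

Throughout, $X$ is a connected finite polyhedron with a base point $x_0$, manifolds are connected, and $\omega$ is a continuous closed 1-form on $X$ in the class $\xi\in H^1(X;\R)$. Such a form is a collection of local continuous functions with locally constant differences. It can be integrated along continuous paths, and two forms in one class differ by the differential of a continuous function \cite[\S2.1]{F2}. For $A\subset X$ we denote by $\cat_X(A)$ the least number of open sets, each null-homotopic in $X$, which cover $A$.

A {\it deformation} $g$ of $A\subset X$ is a homotopy $g^t:A\to X$, $t\in[0,1]$, starting with the inclusion. We write $g(x)$ for $g^1(x)$. The {\it descent} of $g$ is the continuous function
$$\delta_g(x)=-\int_x^{g(x)}\omega,$$
the integral being taken along the track $t\mapsto g^t(x)$. The set $A$ is {\it $N$-movable} if it has a deformation with $\delta_g\ge N$. Consider open covers
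\begin{equation}\label{cover}
X=F\cup F_1\cup\dots\cup F_k,\qquad F_j\to X\ \mbox{null-homotopic}.
\end{equation}
The number $\cat(X,\xi)$ of \cite{F1} is the least $k$ such that for every $N$ there is a cover (\ref{cover}) in which $F$ is $N$-movable. The number $\Cat(X,\xi)$ of \cite{F2} is the least $k$ for which there are a cover (\ref{cover}) and a homotopy $h_t:F\to X$, $t\in\R$, with $h_0$ the inclusion and $\int_x^{h_t(x)}\omega\to\pm\infty$ uniformly in $x$ as $t\to\pm\infty$. Clearly $\Cat(X,\xi)=\Cat(X,-\xi)$. The invariants of \cite{FK} ask for one {\it closed} set $A$ with $\cat_X(X-A)\le k$ which is $N$-movable for all $N$. In the larger, symmetric version $\cat^1_s(X,\xi)$ this is required for both $\omega$ and $-\omega$.

\subsection{Known estimates}

\begin{theorem}{\rm (\cite{F2}, Theorems 6.6 and 5.6)}\label{farber}
Let $v$ be a smooth vector field on a closed manifold $M$ and $\omega$ a smooth closed 1-form in the class $\xi$. Suppose that $\omega(v)>0$ where $v\ne0$, that near each zero $v$ is a gradient of a primitive of $\omega$, and that:

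{\rm (I)} the zeros are isolated points of the chain recurrent set;

$(\ast)$ for arbitrarily small $\epsilon>0$, the set $U_\epsilon$ of points whose orbits keep a distance greater than $\epsilon$ from the zeros is a Euclidean neighbourhood retract.

\noindent Then $v$ has at least $\Cat(M,\xi)$ zeros. Moreover, $\Cat(M,\xi)>r$ if $\xi$ is integral and $u\cup u'\cup w_1\cup\dots\cup w_r\ne0$, where $u\in H^\ast(M;a^\xi)$, $u'\in H^\ast(M;b^\xi)$, $w_j\in H^{>0}(M;\C)$, and neither $a$ nor $b$ is a Dirichlet unit.
\end{theorem}

Here $a^\xi$ is the flat line bundle with monodromy $\gamma\mapsto a^{\langle\xi,\gamma\rangle}$, and a Dirichlet unit is a unit of the ring of algebraic integers.

A {\it homoclinic cycle} is a cyclic sequence of one or more nonconstant orbits, each running from a zero to the zero at which the next one starts. All its points are chain recurrent, so (I) excludes such cycles. In their absence the number of zeros is at least $\cat(M,\xi)$ by \cite{F1}. Latschev \cite{L} extended this to larger zero sets, with a component $Z_i$ counted $\cat_M(Z_i)$ times. Under an isolation hypothesis of type (I), Farber and Kappeler \cite{FK} obtained the bound $\cat^1_s(M,\xi)$. These results are surveyed in \cite{FS3}.

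Let $H=H_1(X;\Z)/\ker\xi$. A complex flat line bundle $L$ with monodromy $\rho:H\to\C^\ast$ is {\it transcendental} if $\rho$ embeds $\Z[H]$ in $\C$. The main theorem of \cite{FS1} states that $\cat(X,\xi)>r$ if $u\cup w_1\cup\dots\cup w_r\ne0$, where $u\in H^\ast(X;L)$, $L$ is transcendental and $w_j\in H^{>0}(X;\C)$. Further twisted factors are admitted in \cite{FS1} under hypotheses which again force some Novikov -- Betti number to be nonzero.

\section{Definition of $\mcat(X,\xi)$}

\begin{definition}\label{def}
A $(C,N)$-system of length $k\ge0$ is a sequence $g_1,\dots,g_{k+1}$ of deformations of $X$ whose descents $\delta_1,\dots,\delta_{k+1}$ satisfy, at every point $x\in X$:
\begin{enumerate}
\item[(a)] $\delta_j(x)\ge\delta_{j-1}(x)-C$ for $j=1,\dots,k+1$, where $\delta_0=0$;
\item[(b)] either $\delta_{k+1}(x)\ge N$, or $g_j(x)=x_0$ for some $j\le k$.
\end{enumerate}
The monotone category $\mcat(X,\xi)$ is the least $k$ for which there is $C\ge0$ such that $(C,N)$-systems of length $k$ exist for all $N>0$. We put
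$$\mu(X,\xi)=\max\{\mcat(X,\xi),\ \mcat(X,-\xi)\}.$$
\end{definition}

Condition (a) records the order in which a trajectory passes the equilibria. This order is forgotten when one keeps only an open cover.

Another choice of $\omega$ changes all descents by a uniformly bounded amount, so $\mcat(X,\xi)$ does not depend on it. A system can be lengthened by inserting the constant deformation in the first place. Hence systems as in the definition exist for every $k\ge\mcat(X,\xi)$.

\begin{lemma}\label{compare}
$\cat(X,\xi)\le\mcat(X,\xi)\le\Cat(X,\xi)$. In particular $\mcat(X,0)=\cat(X)$. If $\cat(X,\xi)\le k$, then for every $N$ there are deformations $g_1,\dots,g_{k+1}$ of $X$ satisfying (b).
\end{lemma}

\begin{proof}
Let $B$ be a contractible open neighbourhood of $x_0$. A $(C,N+1)$-system gives a cover (\ref{cover}) with $F_j=g_j^{-1}(B)$ and $F=\{\delta_{k+1}>N\}$. This proves the first inequality.

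Given a cover (\ref{cover}), choose continuous functions $\chi,\chi_j:X\to[0,1]$ with supports in $F,F_j$, such that at each point one of them equals 1. Let $G_j$ be a deformation of $F_j$ to $x_0$. Define $g_j^t(x)=G_j^{t\chi_j(x)}(x)$ on $F_j$ and $g_j^t(x)=x$ elsewhere. If $F$ is $N$-movable, cut off its deformation in the same way by means of $\chi$, and call the result $g_{k+1}$. Then (b) holds, which proves the last statement.

If the cover is as in the definition of $\Cat$, take $g_{k+1}^t(x)=h_{-tT\chi(x)}(x)$ on $F$, with $T$ large in terms of $N$. The function $-\int_x^{h_{-s}(x)}\omega$ is positive for all $x\in F$ once $s$ exceeds some $s_0$, and it is bounded on ${\rm supp}\,\chi\times[0,s_0]$. Hence $\delta_{k+1}$ is bounded below independently of $T$. The functions $\delta_1,\dots,\delta_k$ are bounded and do not depend on $T$. So (a) holds with $C$ independent of $N$.
\end{proof}

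\section{Homotopy invariance of $\mcat(X,\xi)$}

\begin{lemma}
Let $\phi:X\to Y$ and $\psi:Y\to X$ satisfy $\psi\phi\simeq{\rm id}_X$. Then $\mcat(X,\xi)\le\mcat(Y,\psi^\ast\xi)$, for any base points $x_0,y_0$. Hence $\mcat(X,\xi)$ depends only on the homotopy type of $(X,\xi)$.
\end{lemma}

\begin{proof}
After a homotopy we have $\psi(y_0)=x_0$. Fix a deformation $r$ of $X$ ending with $\psi\phi$, and let $|\delta_r|\le D$. Let $(g_j)$ be a $(C,N)$-system on $Y$ for the form $\psi^\ast\omega$. Follow $r$ by the homotopy $\psi g_j^t\phi$. The resulting deformations of $X$ have descents $\delta_r+\delta_j\circ\phi$, and they form a $(C+D,N-D)$-system.
\end{proof}

\section{Cohomological lower bound for $\mcat(X,\xi)$ and valuations}

\subsection{Slopes of flat bundles}

Let $K$ be a field with an absolute value satisfying $|a+b|\le\max\{|a|,|b|\}$. By a flat bundle we mean a local system of finite-dimensional $K$-vector spaces.

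\begin{definition}
A flat bundle $E$ has slope $\lambda\in\R$ if there are a basis of $E_{x_0}$ and a constant $D$ such that, for every loop $\gamma$ at $x_0$, all matrix entries of the monodromy along $\gamma$ have absolute value at most $De^{-\lambda\langle\xi,\gamma\rangle}$.
\end{definition}

For example, $a^\xi$ has slope $-\log|a|$. Tensoring with a flat bundle with bounded monodromy preserves the slope.

\begin{theorem}\label{cup}
Let $E_1,\dots,E_m$ be flat bundles of slopes $\lambda_1,\dots,\lambda_m$ with $\lambda_1+\dots+\lambda_m>0$. Suppose that there are classes $u_j\in H^{d_j}(X;E_j)$, $d_j>0$, with
$$u=u_1\cup\dots\cup u_m\ne0\quad\mbox{in}\quad H^d(X;E_1\otimes\dots\otimes E_m).$$
Then $\mcat(X,\xi)\ge m$. If $\lambda_1=\dots=\lambda_{m-1}=0$, then also $\cat(X,\xi)\ge m$.
\end{theorem}

\begin{proof}
Reorder the factors so that $\lambda_1\le\dots\le\lambda_m$. Then all the sums $\Lambda_j=\lambda_j+\dots+\lambda_m$ are positive. Let $\Lambda$ be the smallest of them. Below, $D$ denotes various constants independent of $N$.

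Join $x_0$ to each $x\in X$ by a path, so that the integrals of $\omega$ along these paths are uniformly bounded. Transport the chosen bases along these paths, and give each fibre the maximum norm in the resulting basis. Parallel transport in $E_j$ along an arbitrary path $\gamma$ then has norm at most
\begin{equation}\label{transport}
D\exp\Big(-\lambda_j\int_\gamma\omega\Big).
\end{equation}
We use the product bases for $E=E_1\otimes\dots\otimes E_m$ and the dual bases for $E^\ast$.

Fix a triangulation of $X$ with $x_0$ as a vertex. There is $B$ such that $|\int_\gamma\omega|\le B$ for all paths $\gamma$ lying in one closed simplex. A simplicial chain or cochain assigns to each oriented simplex a flat section over it. Fix cocycles $c_j$ representing $u_j$. Since $K$ is a field, we may also fix a cycle $y$ with coefficients in $E^\ast$ such that $\langle u,y\rangle\ne0$. The $c_j$ and $y$ involve finitely many flat sections. By (\ref{transport}) these have bounded norm, and so do their flat extensions to larger simplices.

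Assume that $\mcat(X,\xi)\le m-1$, and let $g_1,\dots,g_m$ be a $(C,N)$-system, with $C$ fixed and $N$ arbitrary. On some subdivision $X'$ all the maps $g_j$ have simplicial approximations $X'\to X$. Prolong each deformation by the linear homotopy to its approximation. This changes $\delta_j$ by at most $B$. It preserves the equation $g_j(x)=x_0$, since $x_0$ is a vertex. After replacing $C$ by $C+2B$ and $N$ by $N-B$ we may therefore assume that the maps $g_j:X'\to X$ are simplicial.

Transport along the reversed tracks of $g_j$ is an isomorphism of flat bundles $g_j^\ast E_j\to E_j$. It turns $g_j^\ast c_j$ into a cocycle $c_j'$ on $X'$ representing $u_j$. Order the vertices of $X'$ and form the cocycle $z=c_1'\cup\dots\cup c_m'$, which represents $u$.

Let $\sigma$ be a $d$-simplex of $X'$ with barycentre $x$, and suppose that $z(\sigma)\ne0$. Then $g_j(x)\ne x_0$ for all $j$. Indeed, otherwise $g_j$ would map all of $\sigma$ to $x_0$, and $c'_j$ would vanish on the faces of $\sigma$ because $d_j>0$. By (b) we have $\delta_m(x)\ge N$. The value of $z(\sigma)$ at $x$ is a tensor product of $m$ vectors. The $j$-th of them is obtained from a vector of bounded norm at $g_j(x)$ by transport along a path on which $\omega$ has integral $\delta_j(x)$. Hence
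$$\|z(\sigma)(x)\|\le D\exp\Big(-\sum_j\lambda_j\delta_j(x)\Big).$$
Summation by parts and (a) give, at the point $x$,
\begin{equation}\label{abel}
\sum_j\lambda_j\delta_j=\Lambda\delta_m+\sum_j(\Lambda_j-\Lambda)(\delta_j-\delta_{j-1})\ \ge\ \Lambda N-C\sum_j(\Lambda_j-\Lambda).
\end{equation}
Thus $\|z(\sigma)(x)\|\le De^{-\Lambda N}$.

Now evaluate $z$ on the subdivision of $y$. The coefficients of the subdivided cycle are restrictions of those of $y$, so each term of the sum has absolute value at most $De^{-\Lambda N}$. We have no control over the number of terms, but by the ultrametric inequality none is needed:
$$|\langle u,y\rangle|\le De^{-\Lambda N}.$$
Letting $N\to\infty$ we get $\langle u,y\rangle=0$, a contradiction.

If $\lambda_1=\dots=\lambda_{m-1}=0$, then all $\Lambda_j$ equal $\Lambda$, and (a) is not used in (\ref{abel}). By Lemma \ref{compare} the contradiction then follows already from $\cat(X,\xi)\le m-1$.
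\end{proof}

\subsection{Complex line bundles and Dirichlet units}

Let $\xi\ne0$ and let $L$ be a complex flat line bundle with monodromy $\rho:H\to\C^\ast$. Call $L$ {\it $\xi$-integral} if there is a finite relation $1=\sum n_h\rho(h)$ with $n_h\in\Z$ and $\xi(h)>0$. Relations of this form govern the movability of integral homology classes \cite{FS2}. A transcendental bundle is not $\xi$-integral. For an integral class $\xi$, the bundle $a^\xi$ is $\xi$-integral exactly when $a^{-1}$ is an algebraic integer. The next lemma is a variant of the valuative criterion of Bieri, Strebel and Groves, see \cite{BG}.

\begin{lemma}\label{valuation}
If $L$ is not $\xi$-integral, then $\C$ has a non-archimedean absolute value with $|\rho(h)|=e^{-\xi(h)}$ for all $h\in H$. For this absolute value $L$ has slope 1.
\end{lemma}

\begin{proof}
Let $n$ be the rank of $H$ and let $K_0=\Q(\rho(H))$. A real-valued valuation extends to any larger field, so it suffices to find one on $K_0$ which sends $\rho(h)$ to $\xi(h)$. If $K_0$ has transcendence degree $n$, the $\rho(h)$ are linearly independent over $\Q$, and we assign to $\sum n_h\rho(h)$ the value $\min\{\xi(h);\ n_h\ne0\}$.

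Suppose that the transcendence degree is less than $n$. The $\rho(h)$ with $\xi(h)\ge0$ additively generate a subring of $K_0$. Those with $\xi(h)>0$ additively generate an ideal in it, which is proper by assumption. By Chevalley's theorem \cite[\S3.1]{EP} there is a valuation $w$ of $K_0$, with some ordered value group $\Gamma$, which is positive on this ideal. Order $H$ by means of the injection $\xi:H\to\R$. Then $w\rho:H\to\Gamma$ is an order-preserving embedding. By the dimension inequality \cite[\S3.4]{EP}, the rational rank of $\Gamma$ is at most that of $w(\Q^\ast)$ plus the transcendence degree of $K_0$, hence at most $n$. So $\Gamma/w\rho(H)$ is a torsion group. Therefore $w\rho(h)\mapsto\xi(h)$ extends to an order-preserving homomorphism $\Gamma\to\R$. Its composite with $w$ is the required valuation.
\end{proof}

\begin{theorem}\label{anyrank}
Let $\xi\ne0$ have any rank, and let $L$ be not $\xi$-integral. If $u\cup w_1\cup\dots\cup w_r\ne0$ for some $u\in H^\ast(X;L)$ and $w_j\in H^{>0}(X;\C)$, then $\cat(X,\xi)>r$.
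\end{theorem}

\begin{proof}
The bundle $L$ is nontrivial, so $H^0(X;L)=0$. Apply Lemma \ref{valuation} and the last statement of Theorem \ref{cup}.
\end{proof}

\begin{theorem}\label{units}
Let $0\ne\xi\in H^1(X;\Z)$ and $a_1,\dots,a_m\in\C^\ast$. Suppose that $u_1\cup\dots\cup u_m\ne0$, where $u_j\in H^{d_j}(X;a_j^\xi)$ and $d_j>0$. Put $a=a_1\cdots a_m$.

{\rm (1)} If $a^{-1}$ is not an algebraic integer, then $\mcat(X,\xi)\ge m$.

{\rm (2)} If $a$ is not a Dirichlet unit, then $\mu(X,\xi)\ge m$.

{\rm (3)} If some $a_j$ is not a Dirichlet unit, then $\mu(X,\xi)\ge m-1$.
\end{theorem}

\begin{proof}
In case (1) Lemma \ref{valuation} provides an absolute value with $|a|<1$. The slopes $-\log|a_j|$ have a positive sum, and Theorem \ref{cup} applies. Since $a_j^\xi=(a_j^{-1})^{-\xi}$, statement (2) is (1) applied to $\xi$ or to $-\xi$. In case (3) one of the numbers $a$ and $a/a_j$ is not a Dirichlet unit. Apply (2) to the whole product or to the product without $u_j$.
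\end{proof}

Since $\mu\le\Cat$, statement (3) contains the cohomological part of Theorem \ref{farber} for $\xi\neq0$.

\section{Broken trajectories of flows with Lyapunov 1-forms}

Let $x\mapsto x\cdot t$ be a continuous flow on $X$. Let $Z_1,\dots,Z_r$ be disjoint nonempty compact invariant sets, with union $Z$. We call the integral of $\omega$ along an orbit or an orbit segment its {\it energy}, and write $\ell(x,t)$ for the energy of $x\cdot[0,t]$.

\begin{definition}
The form $\omega$ is a Lyapunov 1-form relative to $Z$ if $\ell(x,t)\ge0$ for all $x\in X$ and $t>0$, with strict inequality when $x\notin Z$.

A connection from $Z_i$ to $Z_j$ is an orbit in $X-Z$ which approaches $Z_i$ as $t\to-\infty$ and $Z_j$ as $t\to+\infty$. A broken trajectory is a sequence
$$Z_{i_1},\ \gamma_1,\ Z_{i_2},\ \dots,\ \gamma_{s-1},\ Z_{i_s},\qquad s\ge1,$$
in which $\gamma_a$ is a connection from $Z_{i_a}$ to $Z_{i_{a+1}}$; repetitions are allowed. Its weight is $\sum_a\cat_X(Z_{i_a})$, and its energy is $\sum_a\int_{\gamma_a}\omega$.
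\end{definition}

We first record the usual compactness property of broken trajectories in this generality. Fix disjoint closed neighbourhoods $V_i$ of the sets $Z_i$.

\begin{lemma}\label{compact}
Let $\omega$ be a Lyapunov 1-form relative to $Z$. Let $x_n\cdot[0,t_n]$ be segments of energy at most $B$, none of them contained in $V_i$, such that $x_n$ approaches $Z_i$ and $x_n\cdot t_n$ approaches $Z_j$. Then there is a broken trajectory from $Z_i$ to $Z_j$ of energy at most $B$ with at least one connection.
\end{lemma}

\begin{proof}
Let $G$ be the closure of $X-\bigcup V_p$. It is disjoint from $Z$, so $\ell(\cdot,1)\ge\epsilon>0$ on $G$. By a {\it marking of size $s$} we mean a subsequence together with times
$$0=\tau_n^0<\tau_n^1<\dots<\tau_n^s<\tau_n^{s+1}=t_n$$
such that all consecutive differences tend to infinity and $x_n\cdot\tau_n^a$ converges to a point $y_a\in G$ for $1\le a\le s$. For large $n$ the segment meets $G$. The time at which it does so moves away from $0$ and from $t_n$, since $Z$ is compact and invariant. So a marking of size 1 exists.

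Given a marking, let $\gamma_a$ be the orbit of $y_a$. For fixed $R$ and large $n$ the intervals $[\tau_n^a-R,\tau_n^a+R]$, $1\le a\le s$, are disjoint and lie in $[0,t_n]$. Hence the total energy of $\gamma_1,\dots,\gamma_s$ is at most $B$. In particular $s\le B/\epsilon$, and we may choose a marking of maximal size. As $\gamma_a$ has finite energy, each point $z$ of its two limit sets satisfies $\ell(z,1)=0$, so $z\in Z$. The limit sets are connected, and therefore $\gamma_a$ is a connection.

Fix $0\le a\le s$. Let $\gamma_a$ end at $Z_p$ and let $\gamma_{a+1}$ start at $Z_q$, where $p=i$ if $a=0$ and $q=j$ if $a=s$. If $R_n\to\infty$ slowly enough, then $2R_n<\tau_n^{a+1}-\tau_n^a$, the point $x_n\cdot(\tau_n^a+R_n)$ approaches $Z_p$, and $x_n\cdot(\tau_n^{a+1}-R_n)$ approaches $Z_q$. If $p\ne q$, the orbit meets $G$ between these two points, which gives a larger marking. Thus $p=q$, and the $\gamma_a$ form the required broken trajectory.
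\end{proof}

\begin{theorem}\label{main}
Suppose that $\mu(X,\xi)>0$. There is a number $N_0$, depending only on $X$, $\omega$ and $Z_1,\dots,Z_r$, with the following property. Every continuous flow which preserves the sets $Z_i$ and has $\omega$ as a Lyapunov 1-form relative to $Z$ has a broken trajectory of weight at least $\mu(X,\xi)$ and energy at most $N_0$.
\end{theorem}

\begin{proof}
Reversing the time and the sign of $\omega$ if necessary, we assume that $\mu(X,\xi)=\mcat(X,-\xi)=k+1$. Descents will be measured by $-\omega$. The descent of a forward motion along the flow is then its energy.

We begin with choices which do not involve the flow. Put $\kappa_i=\cat_X(Z_i)\ge1$. Take the neighbourhoods $V_i$ so small that $V_i=V_{i,1}\cup\dots\cup V_{i,\kappa_i}$, where each $V_{i,c}$ is a compact subset of an open set null-homotopic in $X$. A union of sets $V_{i,c}$ with distinct first indices has a null-homotopic neighbourhood. As in Lemma \ref{compare}, some deformation of $X$ takes this union to $x_0$. Fix such a deformation for each of the finitely many unions, including the empty one, and let $C/2$ bound the absolute values of their descents. Since $\mcat(X,-\xi)>k$, there is $N>0$ for which no $(C,N)$-system of length $k$ exists. Put $N_0=k(N+1)$.

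Suppose that for some flow all broken trajectories of energy at most $N_0$ have weight at most $k$. We will construct a $(C,N)$-system of length $k$.

Write $i\prec j$ if there is a broken trajectory from $Z_i$ to $Z_j$ of energy at most $N+1$ with at least one connection. A sequence $i_1\prec\dots\prec i_s$ with $1\le s\le k+1$ gives a broken trajectory of energy at most $N_0$ and weight at least $\sum\kappa_{i_a}\ge s$. It follows that every sequence $i_1\prec\dots\prec i_s$ has $s\le k$ and $\sum\kappa_{i_a}\le k$. In particular $i\prec i$ never holds. Let $m_i$ be the largest value of $\sum\kappa_{i_a}$ over the sequences ending with $i$, and put
$$J_i=\{m_i-\kappa_i+1,\dots,m_i\}\subset\{1,\dots,k\}.$$
If $i\prec j$, then $m_j\ge m_i+\kappa_j$, so $J_i$ lies entirely to the left of $J_j$.

By Lemma \ref{compact} the sets $Z_i$ have open neighbourhoods $U_i\subset V_i$ with the following property: if a segment of energy at most $N+1$ runs from $U_i$ to $U_j$ and is not contained in $V_i$, then $i\prec j$. Choose closed neighbourhoods $W_i\subset U_i$ of $Z_i$. Outside $\bigcup W_i$ we have $\ell(\cdot,1)\ge\epsilon$ for some $\epsilon>0$. Fix an integer $T>N/\epsilon$ and set
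$$Y=\{x;\ \ell(x,T)\le N\},\qquad \Delta=\{s\in\R^k;\ 0\le s_1\le\dots\le s_k\le T\}.$$
For $x\in Y$ let $I(x)$ be the set of those $i$ for which $x\cdot[0,T]$ meets $W_i$. It is nonempty by the choice of $T$. Let $\Delta_x$ consist of all $s\in\Delta$ such that, for each $i\in I(x)$, the coordinates $s_a$ with $a\in J_i$ are equal, and their common value lies in the convex hull of $\{t\in[0,T];\ x\cdot t\in U_i\}$. The set $\Delta_x$ is convex. Since $i\not\prec i$,
\begin{equation}\label{caught}
x\cdot s_a\in V_i\qquad\mbox{for}\quad s\in\Delta_x,\ \ i\in I(x),\ \ a\in J_i.
\end{equation}

Given $x\in Y$, choose for each $i\in I(x)$ a time $t_i\in[0,T]$ with $x\cdot t_i\in W_i$. These times are distinct, and $t_i<t_j$ implies $i\prec j$. So the intervals $J_i$, $i\in I(x)$, are disjoint and are ordered like the times $t_i$. Hence there is $s^x\in\Delta$ with $s^x_a=t_i$ for all $a\in J_i$, $i\in I(x)$. For $y\in Y$ close to $x$ we have $I(y)\subset I(x)$, as the $W_i$ are closed, and $y\cdot t_i\in U_i$, as the $U_i$ are open. Thus $s^x\in\Delta_y$. A partition of unity on the compact set $Y$ now gives a continuous map $s:Y\to\Delta$ with $s(y)\in\Delta_y$ for all $y$. Extend it to a continuous map $s:X\to\Delta$; this is possible because $\Delta$ is compact and convex.

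For $1\le a\le k$ let $b_a$ be the deformation fixed above for the union of the sets $V_{i,\,a-m_i+\kappa_i}$, taken over all $i$ with $a\in J_i$. Let $g_a$ move $x$ along the flow for the time $s_a(x)$ and then apply $b_a$. Let $g_{k+1}$ be the flow for the time $T$. Then $|\delta_a(x)-\ell(x,s_a(x))|\le C/2$ and $\delta_{k+1}(x)=\ell(x,T)$. Since $\ell(x,t)$ is nondecreasing in $t$, condition (a) holds.

If $x\notin Y$, then $\delta_{k+1}(x)>N$. If $x\in Y$, take $i\in I(x)$. The point $x\cdot s_a(x)$ is the same for all $a\in J_i$, and by (\ref{caught}) it lies in some $V_{i,c}$. Then $g_a(x)=x_0$ for $a=m_i-\kappa_i+c$. So (b) holds too, which contradicts the choice of $N$.
\end{proof}

For vector fields we obtain the following statement, to be compared with Theorem \ref{farber}.

\begin{theorem}\label{zeros}
Let $v$ be a smooth vector field with finitely many zeros on a closed manifold $M$. Let $\omega$ be a smooth closed 1-form in the class $\xi$ with $\omega(v)>0$ where $v\ne0$. Assume that $v$ has no homoclinic cycles; this is so, for example, under condition {\rm (I)}. Then $v$ has $\mu=\mu(M,\xi)$ distinct zeros $p_1,\dots,p_\mu$ with an orbit running from $p_a$ to $p_{a+1}$ for each $a<\mu$.

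If $\xi\ne0$ is integral and $u_1\cup\dots\cup u_m\ne0$ with $u_j\in H^{>0}(M;a_j^\xi)$, then $\mu\ge m$ unless $a_1\cdots a_m$ is a Dirichlet unit, and $\mu\ge m-1$ unless all $a_j$ are Dirichlet units.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with the zeros as the sets $Z_i$. Each has weight 1, and a repeated zero would close up a homoclinic cycle. The second part is Theorem \ref{units}.
\end{proof}

\begin{remark}{\rm
The bound $m-1$, with all factors twisted and at least two $a_j$ not Dirichlet units, was asserted in \cite{F0} for all closed 1-forms. It fails in that generality and was replaced by Theorem \ref{farber}; see \cite[Remark 5.5]{F2}. Theorem \ref{zeros} shows that homoclinic cycles are the only reason for the failure.}
\end{remark}

\section{Examples}

\subsection{The number $\Cat(M,\xi)$ cannot replace $\mu(M,\xi)$}\label{fails}

Let $\Sigma$ be the closed orientable surface of genus 2. The following estimate is due to Farber and Sch\"utz \cite{FS2}. We include a short proof.

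\begin{lemma}\label{surfaces}
If $\xi\in H^1(\Sigma^k;\R)$ is nonzero on each factor, then $\Cat(\Sigma^k,\xi)>k$.
\end{lemma}

\begin{proof}
Let $M=\Sigma^k=F\cup F_1\cup\dots\cup F_l$ be an open cover with $F_j\to M$ null-homotopic and with $F$ being $N$-movable for all $N$. Put $G=\bigcup F_j$, and choose a compact polyhedron $A$ with $M-G\subset A\subset F$. A transcendental bundle $L$ is nontrivial on each factor, so by the K\"unneth formula there is $0\ne u\in H^k(M;L)$. By Lemma \ref{valuation} we may give $L$ slope 1. The proof of Theorem \ref{cup} for $m=1$ uses the deformation only on the support of the cycle $y$. Applied to cycles in $A$, it shows that $u|_A=0$. Hence the Poincar\'e dual of $u$ comes from $H_k(G;L)$.

Let $\pi=\pi_1(M)$. The universal covering is trivial over each $F_j$, so a partition of unity maps its restriction over $G$ equivariantly to the $l$-fold join $\pi\ast\dots\ast\pi$. As $M$ is aspherical, the inclusion $G\to M$ factors up to homotopy through the $(l-1)$-dimensional complex $(\pi\ast\dots\ast\pi)/\pi$. Therefore $k\le l-1$.
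\end{proof}

\begin{theorem}\label{counter}
For every $k\ge1$ there are a vector field with exactly one zero on $\Sigma^k$ and a closed 1-form which satisfy all the hypotheses of Theorem \ref{farber} except $(\ast)$, although $\Cat(\Sigma^k,\xi)>k$.
\end{theorem}

\begin{proof}
The function
$$f=\frac{x(x^2-3y^2-1)}{(1+x^2+y^2)^3}=\frac{{\rm Re}\,w^3-|w|^4\,{\rm Re}\,w}{(1+|w|^2)^3},\qquad w=\frac1{x+iy},$$
is real analytic on the Riemann sphere. Its zero level is a wedge of three circles, on which the only critical point is $p=\infty$. This level cuts the sphere into four discs, and $f$ is positive on two of them. For small $\epsilon$ the set $f^{-1}[-\epsilon,\epsilon]$ is thus a sphere with four holes, containing no other critical point. Join the two boundary circles with $f=\epsilon$ by an annulus, and likewise the two with $f=-\epsilon$, so as to obtain $\Sigma$. Extend $f$ so that its only new critical points form the core circles $c_\pm$, near which $f=\pm(1-s^2)$ in coordinates $\theta\in\R/\Z$ and $s$. Choose a metric equal to $d\theta^2+ds^2$ there.

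The complement of $c_+\cup c_-$ is connected. Hence there is a closed 1-form $\eta$ with integral periods which equals $d\theta$ near $c_\pm$ and vanishes near $p$. Put
$$v={\rm grad}\,f+\chi(s)\,\partial_\theta,\qquad\omega=\eta+\lambda\,df,$$
where $\chi\ge0$ has small support and $\chi(0)>0$. Then $p$ is the only zero of $v$, and $\omega(v)=\lambda|{\rm grad}\,f|^2+\eta(v)$. The last term equals $\chi$ near $c_\pm$ and vanishes near $p$. So $\omega(v)>0$ on $\Sigma-p$ for large $\lambda$. Near $p$ the field is the gradient of $\lambda f$ for a rescaled metric. The function $f$ increases strictly along orbits outside $\{p\}\cup c_+\cup c_-$ and takes only three values on this set. Hence this set is the chain recurrent set, and $p$ is isolated in it.

On $\Sigma^k$ take the product flow and the sum of the forms. The chain recurrent set of a product lies in the product of the chain recurrent sets, so the unique zero is again isolated in it. Now apply Lemma \ref{surfaces}.
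\end{proof}

\begin{remark}{\rm
Nor can one keep $(\ast)$ and the bound $\Cat$, and replace (I) by the absence of homoclinic cycles. Let $\alpha$ be a holomorphic 1-form with a double zero on a Riemann surface of genus 2. Let $v$ be the gradient of ${\rm Re}(e^{i\theta}\alpha)$ for a smooth conformal metric. For all but countably many $\theta$ there is no homoclinic orbit, and then every nonconstant orbit is dense \cite{K}. All the sets $U_\epsilon$ are empty, so $(\ast)$ holds. There is one zero, whereas $\Cat\ge2$.}
\end{remark}

\begin{remark}{\rm
Both estimates in Theorem \ref{zeros} are sharp. On $\Sigma\times\C P^s$ consider the product of the flow of Theorem \ref{counter} and the gradient flow of a perfect Morse function. It has $s+1$ zeros and satisfies (I). Take $u\in H^1(\Sigma;2^\xi)$ and $u'\in H^1(\Sigma;2^{-\xi})$ with $u\cup u'\ne0$, and a generator $w\in H^2(\C P^s;\C)$. The nonzero products $u\cup w^s$ and $u\cup u'\cup w^s$ give equality in the first and in the second estimate. The exclusion of Dirichlet units is necessary because of mapping tori, as observed in \cite[\S1.3]{F0}.}
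\end{remark}

\subsection{The number $\mcat(M,\xi)$ can exceed the earlier bounds}

\begin{theorem}\label{gap}
For every $r\ge1$ there are a closed manifold $M$ with $\pi_1(M)=\Z$ and a generator $\xi\in H^1(M;\Z)$ such that:

{\rm (1)} $\mcat(M,\xi)\ge r+1$;

{\rm (2)} there is a closed set $A\subset M$ with $\cat_M(M-A)\le2$ which, for every $N$, has an open neighbourhood that is $N$-movable with respect to both $\omega$ and $-\omega$.

\noindent In particular $\cat(M,\pm\xi)\le2$ and $\cat^1_s(M,\xi)\le2$.
\end{theorem}

\begin{proof}
{\it Construction.} Let $P=(S^2)^r$, $q=3r$, $Q=P\times D^{q+1}$ and $n=\dim Q=5r+1$. Let $\phi:P\to P$ be a product of smooth maps of degree 2, and let $\iota$ embed $P$ in the interior of $D^{q+1}$. The normal bundle of the embedding $(\phi,\iota):P\to Q$ is stably trivial and has rank $q+1>\dim P$, so it is trivial. Hence this embedding extends to an embedding $e:Q\to{\rm Int}\,Q$. Put $W=Q-{\rm Int}\,e(Q)$ and $V=\partial Q$, and let $i:V\to W$ be the inclusion. Define $M$ by identifying $i(x)$ with $e(x)$ in $W$, for all $x\in V$.

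Both $V$ and $W$ are simply connected. So $\pi_1(M)=\Z$, and the universal cover $\tilde M$ is an infinite chain of copies of $W$. For either generator $\xi$ we can choose $\omega$ so that it lifts to $df$, where these copies are the sets $f^{-1}[j,j+1]$, $j\in\Z$. By excision $H_\ast(Q,W)\cong H_\ast(Q,V)$, and these groups vanish in degrees $\le q$. Thus the inclusions $V\to W\to Q$ induce isomorphisms on homology in degrees $<q$.

{\it Proof of (1).} For one of the two generators $\xi$ the Mayer -- Vietoris sequence takes the form
$$H^d(M;a^\xi)\to H^d(W;\C)\stackrel{e^\ast-ai^\ast}{\longrightarrow}H^d(V;\C)\stackrel{\partial}{\to}H^{d+1}(M;a^\xi).$$
Here $\partial(u|_V)=\xi\cup u$ up to a nonzero factor, because $V$ is dual to $\xi$. Let $w_j\in H^2(W;\C)$ come from the generator of the $j$-th sphere. Then $e^\ast w_j=2i^\ast w_j$, so $w_j$ lifts to a class $u_j\in H^2(M;2^\xi)$. The product $u_1\cup\dots\cup u_r$ is nonzero on $V=P\times S^q$. The group $H^{2r}(W;\C)$ is spanned by $w_1\cup\dots\cup w_r$, which is killed by $e^\ast-2^ri^\ast$. So $\partial$ is injective for $d=2r$ and $a=2^r$. Hence $\xi\cup u_1\cup\dots\cup u_r\ne0$, and Theorem \ref{units}(1) applies.

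{\it The homology of $\tilde M$.} The map $e_\ast$ is multiplication by $2^j$ on $H_{2j}(Q;\Z)$. Therefore $H_\ast(W,e(V))\cong H_\ast(Q,e(Q))$ vanishes with coefficients in $\Z[1/2]$. By duality so does $H_\ast(W,V)$. We conclude:

(i) for integers $a\le b$ the inclusions $\{f\le a\}\subset\{f\le b\}$ and $\{f\ge b\}\subset\{f\ge a\}$ are $\Z[1/2]$-homology equivalences of simply connected spaces.

Next compare $i_\ast,e_\ast:H_d(V;\Z/2)\to H_d(W;\Z/2)$. For $0<d<q$ the first map is an isomorphism and the second is zero. For $2r<d<n-1$ we identify the two groups with $H_{d+1}(Q,V;\Z/2)$ and $H_{d+1}(Q,W;\Z/2)$. Then $e_\ast$ is the excision isomorphism. The map $i_\ast$ corresponds by duality to the restriction $H^{n-d-1}(Q;\Z/2)\to H^{n-d-1}(e(Q);\Z/2)$, which is zero. So in each degree $0<d<n-1$ one of the two maps is an isomorphism and the other vanishes. The Mayer -- Vietoris sequence of the infinite chain gives:

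(ii) $\tilde H_d(\tilde M;\Z/2)=0$ for $d\le n-2$.

{\it Proof of (2).} Let $S\subset M$ be an embedded circle generating $\pi_1(M)$. Its preimage $\tilde S\subset\tilde M$ is a line. For $x\in\tilde M$ let $\Omega(x)$ be the space of paths from $x$ to $\tilde S$. It is homotopy equivalent to the loop space of $\tilde M$. By (ii) and the Serre spectral sequence, $\tilde H_d(\Omega(x);\Z/2)=0$ for $d\le n-3$. Passing to extensions and direct limits, we get the same vanishing with coefficients in any 2-primary torsion group.

Fix an integer $N>0$ and a triangulation of $M$, and lift the triangulation to $\tilde M$. For a simplex $\sigma$ of $\tilde M$, let ${\rm St}\,\sigma$ be the union of the closed simplices containing $\sigma$. For $x\in\sigma$ let $\Phi_\sigma(x)$ be the space of pairs of paths starting at $x$ such that
\begin{itemize}
\item the first stays in $\{f\le\lceil\max_\sigma f\rceil\}$ and ends in $\{f\le\lfloor\min_{{\rm St}\,\sigma}f\rfloor-N\}$;
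\item the second stays in $\{f\ge\lfloor\min_\sigma f\rfloor\}$ and ends in $\{f\ge\lceil\max_{{\rm St}\,\sigma}f\rceil+N\}$.
\end{itemize}
This space is the product of the homotopy fibres of two inclusions as in (i). It is therefore connected and $\Z[1/2]$-acyclic, so its reduced integral homology is 2-primary torsion. By the K\"unneth formula the join of $\Omega=\Omega(x)$ and $\Phi=\Phi_\sigma(x)$ has
$$\tilde H_d(\Omega\ast\Phi)\cong\bigoplus_{s+j=d-1}\tilde H_s(\Omega;\tilde H_j(\Phi)).$$
A nonzero summand needs $s\ge n-2$ and $j\ge1$, hence $d\ge n$. The join is simply connected, so it is $(n-1)$-connected.

The joins $\Omega(x)\ast\Phi_\sigma(x)$, $x\in\sigma$, form a fibration over $\sigma$, namely the fibrewise join of two path fibrations \cite{S,H}. If $\tau$ is a face of $\sigma$ and $x\in\tau$, then $\Phi_\tau(x)\subset\Phi_\sigma(x)$. The construction commutes with covering translations. Since $\dim M=n$, we can choose compatible equivariant sections by induction over the simplices, extending any given choice on a subcomplex. Such a choice gives a continuous function $\theta:M\to[0,1]$, a deformation of $\{\theta>0\}$ into $S$, and two deformations showing that $\{\theta<1\}$ is $N$-movable for $\omega$ and for $-\omega$.

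We apply this for $N=1,2,\dots$ to build compact subpolyhedra $B_N\subset M$ with compatible deformations into $S$, starting from $B_0=\emptyset$. At the $N$-th step subdivide $M$ so that $B_{N-1}$ is a subcomplex. Over $B_{N-1}$ prescribe $\theta=1$ and the deformation already chosen, and extend to $M$. Let $B_N$ be a compact polyhedral neighbourhood of $\{\theta=1\}$ inside $\{\theta>0\}$. Then $B_{N-1}\subset{\rm Int}\,B_N$, and the open set $M-B_N$ is $N$-movable in both directions.

The union $U=\bigcup B_N$ is open and has a deformation into $S$. The preimages of two open arcs covering $S$ show that $\cat_M(U)\le2$. So the set $A=M-U$ satisfies (2).
\end{proof}

Thus on this manifold every vector field with a Lyapunov 1-form in the class $\xi$ and at most $r$ zeros has a homoclinic cycle. The estimates of \cite{F1,FK,L} give no conclusion once the field has two zeros.

\end{document}
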